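\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lr}{\leftrightarrow}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\LE}{LE}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\FGF}{FGF}

\begin{document}
\title{Sharp scaling limits for the spin field of uniform spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
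\maketitle

\begin{abstract}
We give independent spins of mean zero and variance one to the trees of the uniform spanning forest. On $\Z^d$, $d\ge5$, we show that for almost every forest the resulting field converges to the bi-Laplacian Gaussian field, in the optimal range of Sobolev spaces. If the spins have a third moment, the conditional Berry--Esseen rate at mesh $\eps$ is exactly $\eps^{(d-4)/2}$. On any transitive network with a disconnected forest we characterize the test functions that obey a conditional central limit theorem. On $\Z^4$ we find the limit for every wired cutoff much larger than the scale of observation. It is the bi-Laplacian field times a random factor governed by Kingman's coalescent.

\begin{flushleft}
\textbf{Keywords:} uniform spanning forest, bi-Laplacian Gaussian field, cumulants, Kingman's coalescent
\end{flushleft}
\end{abstract}

\section{Introduction}

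The uniform spanning forest $\F$ of $\Z^d$ is the limit of the uniform spanning trees of growing finite subgraphs. It is connected for $d\le4$ and has infinitely many trees for $d\ge5$ \cite{Pem,BLPS}.

Give each tree $T$ an independent copy $\sigma_T$ of a random variable with mean $0$ and variance $1$, and let $\sigma(x)$ be the spin of the tree containing $x$. With $Q=(-\frac12,\frac12]^d$, put
\[
h_\eps(y)=\eps^{(4-d)/2}\sigma(x),\qquad y\in\eps(x+Q),\ x\in\Z^d.
\]
Let $h$ be the bi-Laplacian Gaussian field, normalized so that $\Delta h$ is white noise. Sun and Wu \cite{SW} proved that for $d\ge5$ and $\varphi\in C_0^\infty(\R^d)$, the variable $(h_\eps,\varphi)$ converges in law to a multiple of $(h,\varphi)$. Their theorem averages over the forest and gives no rate, and their argument needs all moments of the spins. Our first result strengthens it in each of these respects.

\begin{theorem}\label{thm:main}
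Let $d\ge5$ and $c_d=4d^2q$, where $q>0$ is the probability in \eqref{eq:q}.
\begin{enumerate}[(i)]
\item For almost every $\F$, the conditional law of $h_\eps$ given $\F$ converges as $\eps\to0$ to the law of $\sqrt{c_d}\,h$, in $H^{-s}_{\rm loc}(\R^d)$ for every $s>d/2-2$. This range of $s$ is optimal.
\item Let $0\ne\varphi\in C_0^\infty(\R^d)$ and $v_\eps=\Var(h_\eps,\varphi)$. Then $v_\eps-c_d\Var(h,\varphi)$ is $O(\eps)$ for $d=5$, $O(\eps^2|\log\eps|)$ for $d=6$, and $O(\eps^2)$ for $d\ge7$.
\item For every such $\varphi$ and every spin law with a finite third moment, there are $c,C>0$ such that for small $\eps$,
\[
c\,\eps^{\frac{d-4}2}\le\E\sup_{t\in\R}\Big|\P\big((h_\eps,\varphi)\le t\mid\F\big)-\P\big(N(0,v_\eps)\le t\big)\Big|\le C\eps^{\frac{d-4}2}.
\]
\end{enumerate}
\end{theorem}

The Gaussian behaviour does not depend on Euclidean geometry. A \emph{transitive network} is a symmetric irreducible transition kernel $P$ on a countably infinite set $\V$, invariant under a transitive group of permutations. It may have infinite range. Let $G=\sum_{n\ge0}P^n$ and fix $o\in\V$. The wired spanning forest is disconnected exactly when
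\begin{equation}\label{eq:bubble}
\cB:=\sum_xG(o,x)^2<\infty,
\end{equation}
see \cite{BLPS,LPS}. Otherwise the spin field is constant. Write $X(f)=\sum_xf(x)\sigma(x)$.

\begin{theorem}\label{thm:univ}
On a transitive network satisfying \eqref{eq:bubble}, let $f_n\ne0$ be finitely supported functions. Then $q\|Gf_n\|_2^2\le\Var X(f_n)\le C\|Gf_n\|_2^2$. If
\begin{equation}\label{eq:cond}
\|Gf_n\|_\infty/\|Gf_n\|_2\to0,
\end{equation}
the conditional law of $X(f_n)/\sqrt{\Var X(f_n)}$ given $\F$ converges in probability to $N(0,1)$. Unless the spins are Gaussian, \eqref{eq:cond} is also necessary for this convergence.
\end{theorem}

For long range walks this produces the fractional Gaussian fields $\FGF_\alpha$ of \cite{FGF}.

\begin{corollary}\label{cor}
Let $P(x,y)=\mu(y-x)$ be a network on $\Z^d$ satisfying \eqref{eq:bubble}. Suppose $1-\hat\mu(\theta)\sim\psi(|\theta|)$ as $\theta\to0$, with $\psi$ regularly varying of index $\alpha\in(0,2]$. Let $\varphi\in C_0^\infty(\R^d)$, with $\int\varphi=0$ if $d=2\alpha$, and put $\varphi_\eps(x)=\int_{\eps(x+Q)}\varphi$. Then the conditional law of $\psi(\eps)\eps^{-d/2}X(\varphi_\eps)$ given $\F$ converges in probability to the law of $\sqrt q\,(\FGF_\alpha,\varphi)$.
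\end{corollary}

For example, $\mu(x)\propto|x|^{-6}$ on $\Z^4\setminus\{0\}$ has $\psi(r)=cr^2\log(1/r)$ and satisfies \eqref{eq:bubble}. It gives a stationary $\pm1$ field whose limit is the four-dimensional bi-Laplacian field.

The nearest neighbour model on $\Z^4$ needs a cutoff. Take the wired uniform spanning tree of $B_N=\{x\in\Z^4:|x|<N\}$, delete the boundary vertex, and give independent spins to the components. Lawler, Sun and Wu \cite[Theorem 1.11]{LSW} proved that for $\pm1$ spins and $N=n(\log n)^{1/4}$, the field at scale $n$ converges to the bi-Laplacian field. They noted that any positive power of $\log n$ would do. This is the closest earlier extension of \cite{SW}. We treat all cutoffs $N\gg n$.

For $1<\lambda<\infty$, let $(\xi_i)$ be the block frequencies at time $\frac13\log\lambda$ of Kingman's coalescent, in which each pair of blocks merges at rate one. With independent spins $\sigma_i$, set
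\[
M=\sum_i\xi_i\sigma_i,\qquad\Sigma=\sum_i\xi_i(\sigma_i-M)^2.
\]
Set $(M,\Sigma)=(0,1)$ for $\lambda=1$ and $(M,\Sigma)=(\sigma_1,0)$ for $\lambda=\infty$.

\begin{theorem}\label{thm:four}
Let $d=4$ and $c_4=8\pi^2/3$. Suppose $n\to\infty$, $N/n\to\infty$ and $\log N/\log n\to\lambda\in[1,\infty]$. If $\rho,\varphi\in C_0^\infty(\R^4)$ satisfy $\int\rho=1$ and $\int\varphi=0$, then for the spin field on $B_N$,
\[
\big(X(\rho_{1/n}),\ \sqrt{\log n}\,X(\varphi_{1/n})\big)\longrightarrow\big(M,\ \sqrt{c_4\Sigma}\,(h,\varphi)\big)
\]
in law, where $h$ is independent of $(M,\Sigma)$.
\end{theorem}

Since $\E\Sigma=\lambda^{-1/3}$, the limit found in \cite{LSW} holds precisely when $\log N/\log n\to1$. For $\pm1$ spins, $\Sigma=1-M^2$ and $M$ is the value of a Wright--Fisher diffusion. This parallels the diffusive clustering that Cox and Griffeath \cite{CG} found in the planar voter model.

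Among related work, Igelbrink and Wakolbinger \cite{IW} reduced asymptotic normality for coloured partitions to coalescence probabilities of at most four points, and applied this to the urn of Hammond and Sheffield \cite{HS}. Our use of four-point functions is in the same spirit. Sharp bounds on the probability that several vertices lie in one tree of $\Z^d$ are in \cite{BKPS}. Fractional Gaussian fields also arise from divisible sandpiles \cite{CJR}, and the local scaling limit of the four-dimensional tree itself was recently found by Liu \cite{Liu}.

Our main tool is a cancellation obtained by resampling finitely many edges of the forest. Section \ref{sec:pre} gives the background. Section \ref{sec:second} proves the cancellation and an exact formula for the covariance. Section \ref{sec:higher} bounds cumulants and proves Theorems \ref{thm:main} and \ref{thm:univ}. Section \ref{sec:four} proves Theorem \ref{thm:four}, and Section \ref{sec:further} lists open questions.

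\section{Preliminary}\label{sec:pre}

\subsection{Bi-Laplacian Gaussian field}

Let $\hat\varphi(\theta)=\int e^{-i\theta\cdot y}\varphi(y)dy$. For $0<\alpha\le d/2$, $\FGF_\alpha$ is the centred Gaussian field with
\[
\Var(\FGF_\alpha,\varphi)=(2\pi)^{-d}\int|\hat\varphi(\theta)|^2|\theta|^{-2\alpha}d\theta,
\]
where $\int\varphi=0$ is required if $\alpha=d/2$. We put $h=\FGF_2$. For $d\ge5$ and $0\ne\chi\in C_0^\infty$ we have $\E|\widehat{\chi h}(\theta)|^2\asymp(1+|\theta|)^{-4}$. Thus $\E\|\chi h\|_{H^{-s}}^2<\infty$ if and only if $s>d/2-2$. For all other $s$, Fernique's theorem and the Gaussian zero-one law give $h\notin H^{-s}_{\rm loc}$ a.s. This is the optimality in Theorem \ref{thm:main}(i).

Let $F_\eps(\theta)=\sum_xe^{-i\eps\theta\cdot x}\varphi_\eps(x)$. Poisson summation gives $F_\eps(\theta)=\sum_{k\in\Z^d}\hat\varphi(\theta+2\pi k/\eps)\hat\one_Q(\eps\theta+2\pi k)$. Hence, for $\eps\theta\in[-\pi,\pi]^d$ and every $m$,
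\begin{equation}\label{eq:F}
|F_\eps(\theta)-\hat\varphi(\theta)|\le C_m\eps^2(1+|\theta|)^{-m}.
\end{equation}
If $\int\varphi=0$, then $F_\eps(0)=0$ and so $|F_\eps(\theta)|\le C|\theta|$.

\subsection{Uniform spanning forest}

Consider a transient transitive network. Put $L=I-P$ and $G_2(x,y)=\sum_wG(x,w)G(w,y)$. We write $S^x$ for a random walk from $x$, and also for its trace, and $\LE$ for chronological loop erasure. Independent walks from $x$ and $y$ meet with probability at most $G_2(x,y)$. Note that $PG\le G$ and $PG_2\le G_2$.

For $D\subset\V$, Wilson's algorithm \cite{Wil,BLPS} builds an oriented forest $\F_D$. Take the vertices of $D$ in any order. From each one run a walk until it leaves $D$ or hits the forest built so far, possibly forever, and add its loop erasure. The law of $\F_D$ does not depend on the order, and $\F=\F_\V$. For finite $D$ it is the law of independent edges $x\to y_x$, $y_x\sim P(x,\cdot)$, $x\in D$, conditioned to contain no cycle.

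The \emph{branch} $\gamma_x$ is the oriented path from $x$. We write $x\lr y$ if $\gamma_x$ and $\gamma_y$ meet in $D$. For the forest $\F$ let $p(x,y)=\P(x\lr y)=\E\sigma(x)\sigma(y)$, so that $p\le G_2$. Also let
\[
f(T)=\sum_{x\in T}f(x),\qquad V(f)=\sum_Tf(T)^2=\E[X(f)^2\mid\F].
\]

Forests with a vertex wired to infinity were used in \cite{LMS}. We need several such vertices.

\begin{lemma}\label{lem:resample}
Let $D$ be finite or equal to $\V$, and let $K\subset D$ be finite. Add to $\F_{D\setminus K}$ independent edges $x\to y_x$, $y_x\sim P(x,\cdot)$, for $x\in K$. The event $\mathcal A$ that no cycle is created has probability at least $G(o,o)^{-|K|}$. Given $\mathcal A$, the resulting forest has the law of $\F_D$.
\end{lemma}

\begin{proof}
For finite $D$ the last claim is immediate. Let $P_D$ and $G_D$ be the kernel and Green function of the walk killed outside $D$. The matrix-tree theorem, Jacobi's identity and Hadamard's inequality give
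\[
\P(\mathcal A)=\frac{\det(I-P_D)}{\det(I-P_{D\setminus K})}=\frac1{\det(G_D|_{K\times K})}\ge G(o,o)^{-|K|}.
\]
Now let $D\uparrow\V$, using the same walks for all $D$. By induction on the number of walks, each branch of $\F_{D\setminus K}$ converges locally, and its endpoint in $K$, or the lack of one, is eventually that of the limit. Indeed, a walk that is stopped in infinite volume is eventually stopped at the same time. A walk that is never stopped misses the earlier branches ending in $K$, its stopping time tends to infinity, and its loop erasure converges by transience. So the forest and $\one_{\mathcal A}$ converge jointly.
\end{proof}

\section{Second moment}\label{sec:second}

In this section we assume \eqref{eq:bubble}. For independent walks $S^1,S^2,S^3$ from $o$, define
\begin{equation}\label{eq:q}
\begin{split}
\Psi(A)&=\P\big(S^3[1,\infty)\cap A=\emptyset,\ S^2[1,\infty)\cap(A\cup\LE(S^3))=\emptyset\big),\\
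q&=\E\,\Psi(\LE(S^1)).
\end{split}
\end{equation}
On $\Z^d$ this is the constant of \cite{SW}, where it is shown that $p\sim qG_2$. We replace this asymptotic relation by an identity.

\begin{lemma}\label{lem:cov}
The matrix $\Pi=LpL$ satisfies $-CG(x,y)^2\le\Pi(x,y)\le0$ for $x\ne y$, and $\sum_y\Pi(x,y)=q>0$. Moreover $\Pi G=Lp$ and $G\Pi G=p$. Consequently, for finitely supported $f$ and $u=Gf$,
\begin{equation}\label{eq:var}
\Var X(f)=\langle u,\Pi u\rangle=q\|u\|_2^2+\frac12\sum_{x,y}|\Pi(x,y)|\,(u(x)-u(y))^2.
\end{equation}
\end{lemma}

The proof is in Section \ref{sec:exact}. The variance bounds of Theorem \ref{thm:univ} follow at once.

In the setting of Corollary \ref{cor}, condition \eqref{eq:bubble} forces $d\ge2\alpha$. Put $u_\eps=\psi(\eps)\eps^{-d/2}G\varphi_\eps$ and, for $\eps\theta\in[-\pi,\pi]^d$,
\[
U_\eps(\theta)=\eps^{d/2}\hat u_\eps(\eps\theta)=\frac{\psi(\eps)F_\eps(\theta)}{1-\hat\mu(\eps\theta)}.
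\]
Potter's bounds give $|U_\eps|\le C_\eta(1+|\theta|^{-\alpha-\eta})|F_\eps|$ for each $\eta>0$. By dominated convergence,
\begin{equation}\label{eq:U}
U_\eps\to\hat\varphi(\theta)|\theta|^{-\alpha}\quad\text{in }L^1(\R^d)\cap L^2(\R^d).
\end{equation}
Hence $\|u_\eps\|_\infty=O(\eps^{d/2})$. Since $\hat\Pi$ is bounded and continuous with $\hat\Pi(0)=q$,
\begin{equation}\label{eq:planch}
\langle u_\eps,\Pi u_\eps\rangle=(2\pi)^{-d}\int\hat\Pi(\eps\theta)|U_\eps(\theta)|^2d\theta\to q\Var(\FGF_\alpha,\varphi).
\end{equation}
So Corollary \ref{cor} follows from Theorem \ref{thm:univ}.

For simple random walk we have $1-\hat\mu(\theta)=|\theta|^2/(2d)+O(|\theta|^4)$ and
\[
0\le\hat\Pi(\theta)-q\le C\sum_{x\ne0}|x|^{4-2d}\min(1,|\theta|^2|x|^2).
\]
Near $0$ the right side is $O(|\theta|)$, $O(|\theta|^2\log(1/|\theta|))$ or $O(|\theta|^2)$ for $d=5$, $d=6$ or $d\ge7$. Inserting this and \eqref{eq:F} into the integral in \eqref{eq:planch} proves Theorem \ref{thm:main}(ii).

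\subsection{A cancellation}

Let $L_i$ denote $L$ acting on the variable $x_i$, and let $[k]=\{1,\dots,k\}$.

\begin{lemma}\label{lem:cancel}
Let $k\ge2$, and let $\Phi(x_1,\dots,x_k)\in[-1,1]$ be a function of the partition of $[k]$ defined by $x_i\lr x_j$. Then
\[
|L_1\cdots L_k\E\Phi(x)|\le C_k\sum_\pi w_\pi(x),\qquad w_\pi(x)=\prod_{j=1}^kG(x_{\pi(j)},x_j),
\]
where $\pi$ runs over the maps $[k]\to[k]$ without fixed points.
\end{lemma}

\begin{proof}
Take independent $z_i\sim P(x_i,\cdot)$, and let $x^I$ be $x$ with $x_i$ replaced by $z_i$ for $i\in I$. We must bound the expectation of $\Theta=\sum_{I\subset[k]}(-1)^{|I|}\Phi(x^I)$. By Lemma \ref{lem:resample} with $K=\{x_1,\dots,x_k\}$, it suffices to bound $\E[\Theta\one_{\mathcal A}]$ in the construction given there. Let $\rt(v)\in K\cup\{\infty\}$ be the end of the branch of $v$ in $\F_{\V\setminus K}$.

Call $j$ \emph{simple} if $x_j\ne x_i$ for all $i\ne j$. Call it \emph{free} if in addition $\rt(y_{x_i})\ne x_j$ and $\rt(z_i)\ne x_j$ for all $i\ne j$. If a free index exists, exchange $y_{x_j}$ and $z_j$ for the least free $j$. This does not change the set of free indices, so it is a measure preserving involution.

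We claim that the involution reverses the sign of $\Theta\one_{\mathcal A}$. If $\rt(y_{x_j})=x_j$ there is a cycle, and if $\rt(z_j)=x_j$ then $\Theta=0$. So if either holds, $\Theta\one_{\mathcal A}$ vanishes before and after the exchange. Otherwise no oriented path from $y_{x_j}$, from $z_j$, or from $x_i,z_i$ with $i\ne j$, passes through $x_j$. These paths and the event $\mathcal A$ are therefore unchanged. As $x_j$ lies in the tree of $y_{x_j}$, the exchange sends $\Theta$ to $-\Theta$.

It remains to bound the probability that no index is free. In that case each simple $j$ has some $\pi(j)\ne j$ and $v_j\in\{y_{x_{\pi(j)}},z_{\pi(j)}\}$ with $\rt(v_j)=x_j$. Fix these choices. The $v_j$ have different roots, so they are different variables and hence independent. Start Wilson's algorithm from them. The walk from $v_j$ cannot stop on an earlier branch, which has another root, so it must hit $x_j$. This has probability at most $\prod_{j\text{ simple}}PG(x_{\pi(j)},x_j)$. For each remaining $j$ choose $\pi(j)\ne j$ with $x_{\pi(j)}=x_j$, which adds a factor $G(o,o)\ge1$.
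\end{proof}

\subsection{Exact correlation}\label{sec:exact}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
Lemma \ref{lem:cancel} with $k=2$ gives $|\Pi(x,y)|\le CG(x,y)^2$. In particular $|\Pi|$ is a bounded operator on $\ell^2$. We have $L\sum_{i<m}P^i=I-P^m$. Also $pP^m$, $P^mp$ and $P^mpP^m$ are bounded by $P^mG_2$, which tends to $0$ pointwise. Letting $m\to\infty$ gives $\Pi G=Lp$ and $G\Pi G=p$. Formula \eqref{eq:var} will then follow from the sign and the row sums of $\Pi$.

\emph{The sign.} Let $x_1\ne x_2$, so that $\Pi(x_1,x_2)=\E[L\sigma(x_1)L\sigma(x_2)]$ for $\pm1$ spins. Use Lemma \ref{lem:resample} with $K=\{x_1,x_2\}$. Condition on $\F_{\V\setminus K}$ and on the spins of its trees not rooted in $K$. Let $a_i$ and $b_i$ be the conditional probabilities that $\rt(y_{x_i})=\infty$ and that $\rt(y_{x_i})=x_{3-i}$. Let $m_i,v_i$ be the mean and variance of the spin at $y_{x_i}$ given $\rt(y_{x_i})=\infty$. Then
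\[
L\sigma(x_i)=a_i(\sigma(x_i)-m_i)+b_i(\sigma(x_i)-\sigma(x_{3-i})).
\]
There are three ways to avoid a cycle. With probability $a_1a_2$ both roots are $\infty$. The two spins are then independent, and $L\sigma(x_1)L\sigma(x_2)$ has mean
\[
-a_1b_2v_1-a_2b_1v_2-b_1b_2\big(v_1+v_2+(m_1-m_2)^2\big).
\]
With probability $b_1a_2$ the roots are $x_2$ and $\infty$. The two spins are then equal, and the mean is $a_1a_2v_2$. The third case is symmetric. The three contributions add up to
\[
-a_1a_2b_1b_2\big(v_1+v_2+(m_1-m_2)^2\big)\le0.
\]

\emph{The row sum.} We reverse a path, as in the argument of \cite{SW} credited there to Lawler. Since $p(x,z)$ is the probability that $S^x$ hits $\gamma_z$,
\[
Lp(o,z)=\P\big(o\in\gamma_z,\ S^2[1,\infty)\cap\gamma_z=\emptyset\big).
\]
Split the walk that generates $\gamma_z$ at its last visit to $o$. This gives
\[
Lp(o,z)=\sum_{n\ge0}\E\big[\Psi(\LE(S^z[0,n]));\,S^z_n=o\big].
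\]
The finite walks with loop erasure $\eta$ have total weight $\det(G|_{\eta\times\eta})\prod_iP(\eta_i,\eta_{i+1})$, see \cite[Chapter 9]{LL}. This is invariant under reversal of $\eta$. So, with $\Psi_n=\Psi(\LE(S^1[0,n]))$ and $\Psi_{-1}=0$,
\[
Lp(o,z)=\sum_{n\ge0}\E[\Psi_n;\,S^1_n=z],\qquad\Pi(o,z)=\sum_{n\ge0}\E[\Psi_n-\Psi_{n-1};\,S_n^1=z].
\]
Now $0\le\Psi(A)-\Psi(A\cup A')\le2\sum_{v\in A'}G(o,v)$. Hence $\Psi_{n-1}-\Psi_n\le2G(o,S_n^1)$, and
\[
\E\sum_n|\Psi_n-\Psi_{n-1}|\le1+4\E\sum_nG(o,S_n^1)=1+4\cB.
\]
The same bound on $\Psi$ shows that $\Psi_n\to\Psi(\LE(S^1))$ a.s. We may therefore sum over $z$ and telescope, which gives $\sum_z\Pi(o,z)=q$.

\emph{Positivity.} Let $q_0\le q$ be the probability that the three sets $S^i[1,\infty)$ are disjoint and avoid $o$. The functions $G(y,\cdot)$ tend weakly to $0$ in $\ell^2$ as $y\to\infty$, so $G_2(o,y)\to0$. Hence walks from three distant points are disjoint with positive probability. Let $A$ be a finite connected set containing these points, and consider the last visits of the walks to $A$. We obtain distinct $z_1,z_2,z_3\in A$ from which, with positive probability, three walks are disjoint and never return to $A$. Let $w$ be the median of $z_1,z_2,z_3$ in a spanning tree of $A$. Three walks from $w$ follow the tree paths to $z_1,z_2,z_3$ with positive probability. By transitivity, $q_0>0$.
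\end{proof}

\section{Higher moments}\label{sec:higher}

\subsection{Cumulants}

In this subsection $D$ is any subset of a transient network, the forest is $\F_D$, and walks are killed on leaving $D$. Take independent walks from $x_1,\dots,x_k$, and join $i$ to $j$ if the walks from $x_i$ and $x_j$ meet in $D$. Let $\mathcal C(x)$ be the probability that this graph on $[k]$ is connected. It bounds the probability that all $x_i$ lie in one tree. We write $\kappa$ for joint cumulants and $\kappa_k$ for the $k$th cumulant.

\begin{lemma}\label{lem:cum}
If $Y_i\in[-1,1]$ is a function of $\gamma_{x_i}$, then $|\kappa(Y_1,\dots,Y_k)|\le C_k\mathcal C(x_1,\dots,x_k)$. Also
\[
|\kappa(\one_{x_1\lr x_2},\dots,\one_{x_{2k-1}\lr x_{2k}})|\le C_k\mathcal C(x_1,\dots,x_{2k}).
\]
\end{lemma}

\begin{proof}
For $I\subset[k]$, let $W(I)$ be the value of $\prod_{i\in I}Y_i$ when Wilson's algorithm is run with only the walks indexed by $I$, in increasing order. By independence of the walks, the cumulant is the expectation of
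\[
\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{I\in\mathcal P}W(I),
\]
where $\mathcal P$ runs over the partitions of $[k]$. This sum is the coefficient of $t_1\cdots t_k$ in $\log\sum_IW(I)\prod_{i\in I}t_i$. If the graph has a component $A\ne[k]$, then $W(I)=W(I\cap A)W(I\setminus A)$ for all $I$. The logarithm then splits, and the coefficient vanishes.

For the second claim use two walks for each index. If some pair is split between components, every term of the sum vanishes. Otherwise the same factorization applies.
\end{proof}

The next lemma is a version of Khasminskii's lemma.

\begin{lemma}\label{lem:khas}
Let $Y\ge0$ be a monotone, subadditive set function that is continuous under increasing unions. If $\E Y(S^x)\le\beta$ for all $x$, then $\E Y(S^x)^k\le C_k\beta^k$.
\end{lemma}

\begin{proof}
Let $\tau_0=0$ and $\tau_{j+1}=\inf\{t:Y(S^x[\tau_j,t])>2\beta\}$. Markov's inequality and the strong Markov property give $\P(\tau_j<\infty)\le2^{-j}$. On $\{\tau_j=\infty\}$ we have $Y(S^x)\le2\beta j$.
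\end{proof}

\begin{lemma}\label{lem:tree}
Let $\beta(f)=\sup_x\sum_y|f(y)|\,\P(S^x\cap S^y\ne\emptyset)$. For $k\ge2$,
\[
\sum_{x_1,\dots,x_k}\mathcal C(x)\prod_i|f(x_i)|\le C_k\|f\|_1\beta(f)^{k-1}.
\]
\end{lemma}

\begin{proof}
Let $\nu=\sum_x|f(x)|\P(S^x\in\cdot)$ and $Y(A)=\nu\{\omega:\omega\cap A\ne\emptyset\}$. Fix a tree on $[k]$, with degrees $d_i$. Let $E$ be the set of $(\omega_1,\dots,\omega_k)$ that intersect along each of its edges. We use Sidorenko's inequality \cite{Sid},
\[
\nu^{\otimes k}(E)\le\int Y^{k-1}d\nu.
\]
To see it, as in \cite{LP}, integrate out leaves one at a time to check that every marginal of $\one_E\prod_iY(\omega_i)^{1-d_i}\nu(d\omega_i)$ equals $Y\nu$. Then apply H\"older's inequality to $\prod_iY(\omega_i)^{d_i-1}$, noting that $\sum_i(d_i-1)=k-2$. Now use Lemma \ref{lem:khas} and sum over the trees on $[k]$.
\end{proof}

\subsection{Transitive networks}

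\begin{lemma}\label{lem:fourth}
Assume \eqref{eq:bubble}. Let $u_n\in\ell^1$ satisfy $\|u_n\|_2\le2$ and $\|u_n\|_\infty\to0$, and let $f_n=Lu_n$. Then $\E\sum_Tf_n(T)^4\to0$ and $\Var V(f_n)\to0$.
\end{lemma}

\begin{proof}
We drop the index $n$. Let $\cB_t=\sum_yG(o,y)^2\one\{G(o,y)<t\}$, which tends to $0$ with $t$. The entries of $G$ that are at least $t$ have row sums at most $\cB/t$. Splitting $G$ at level $t$ gives
\[
\eta:=\big\|G|u|\big\|_\infty+\|G(u^2)\|_2\le C\big(\|u\|_\infty/t+\cB_t^{1/2}\big),
\]
so $\eta\to0$.

Both quantities in the lemma have the form $\sum_xA(x)\prod_{i=1}^4u(x_i)$. Here $A=L_1L_2L_3L_4a$, and $a$ is either $\P(x_1\lr x_2\lr x_3\lr x_4)$ or $\Cov(\one_{x_1\lr x_2},\one_{x_3\lr x_4})$. Lemma \ref{lem:cancel} gives $|A|\le C\sum_\pi w_\pi$. So it suffices to show, for each $\pi$, that
\[
\sum_x\min(|A(x)|,w_\pi(x))\prod_i|u(x_i)|\to0.
\]

Suppose the graph of $\pi$ is connected. It is then a cycle of length $m\ge2$ with trees attached. Summing over a leaf gives a factor of at most $\eta$. The cycle gives $\operatorname{tr}H^m$, where $H(x,y)=|u(x)|^{1/2}G(x,y)|u(y)|^{1/2}$. We have $\operatorname{tr}H^2\le\cB\|u\|_2^2$, and Schur's test with the function $|u|^{1/2}$ gives $\|H\|\le\eta$. The sum is therefore $O(\eta^2)$.

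Otherwise $\pi$ consists of two transpositions $(ij)(kl)$. The terms with $G(x_i,x_j)<t$ or $G(x_k,x_l)<t$ contribute $O(\cB_t)$. By Lemma \ref{lem:cum} and $PG_2\le G_2$, $|A|$ is at most a constant times the sum of the four values of $G_2$ between $\{x_i,x_j\}$ and $\{x_k,x_l\}$. In the remaining terms these four values are comparable up to a factor $C_t$, because $G(x,y)G(y,w)\le G(o,o)G(x,w)$. Each $x$ has at most $\cB/t^2$ points $y$ with $G(x,y)\ge t$. Using $2|u(x)u(y)|\le u(x)^2+u(y)^2$, we bound these terms by
\[
C_t\sum_{x,y}u(x)^2G_2(x,y)u(y)^2\le C_t\eta^2.
\]
Let $n\to\infty$ and then $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Normalize so that $u_n=Gf_n$ has $\|u_n\|_2=1$. Then $q\le\E V(f_n)\le C$.

Assume \eqref{eq:cond}. Choose $m=m_n$ with $\|GP^m|f_n|\|_2\le1/n$, and let $u_n'=\sum_{i<m}P^if_n\in\ell^1$. Then $\|u_n-u_n'\|_2\le1/n$. Since $p\le G_2$, also $\E V(f_n-Lu_n')=\E V(P^mf_n)\le n^{-2}$. Lemma \ref{lem:fourth}, applied to $u_n'$, shows that $V(f_n)-\E V(f_n)$ and $\max_T|f_n(T)|$ tend to $0$ in probability. Given $\F$, the variable $X(f_n)=\sum_Tf_n(T)\sigma_T$ is a weighted sum of i.i.d.\ variables, and Lindeberg's theorem gives the convergence.

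Conversely, suppose the convergence holds and the spins are not Gaussian. Pass to a subsequence along which it holds a.s., and fix such a forest. Write the normalized sum as $a_n\sigma+Z_n$, where $a_n$ is a coefficient of largest modulus and $Z_n$ is independent of the spin $\sigma$. By symmetrization $(a_n)$ is bounded, so $(Z_n)$ is tight. A nonzero limit point of $(a_n)$ would contradict Cram\'er's theorem that independent summands of a Gaussian variable are Gaussian. So $\max_T|f_n(T)|\to0$ in probability. It is bounded in $L^2$, so it tends to $0$ in $L^1$. Evaluating $\Pi u_n$ at a maximum of $|u_n|$ and using Lemma \ref{lem:cov}, we get
\[
q\|u_n\|_\infty\le\|\Pi u_n\|_\infty=\|Lpf_n\|_\infty\le2\,\E\max_T|f_n(T)|\to0.\qedhere
\]
\end{proof}

\subsection{Almost sure convergence}

For the rest of this section we consider simple random walk on $\Z^d$, $d\ge5$. Let
\[
\delta=\eps^{(d-4)/2},\qquad f=f_\eps=\varphi_\eps/\delta,\qquad V=V(f).
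\]
Then $(h_\eps,\varphi)=X(f)$ and $\E V=v_\eps$. Since $G_2(x,y)\le C(1+|x-y|)^{4-d}$, we have $\|f\|_1\le C/\delta$ and $\beta(f)\le C\delta$. Lemmas \ref{lem:cum} and \ref{lem:tree} give $|\kappa_k(V)|\le C_k\delta^{2k-2}\le C_k\delta^k$ for $k\ge2$, and
\begin{equation}\label{eq:mom}
\E(V-v_\eps)^{2k}\le C_k\delta^{2k},\qquad\E\sum_T|f(T)|^k\le C_k\delta^{k-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $k$ large in \eqref{eq:mom}. By Borel--Cantelli, $V\to c_d\Var(h,\varphi)$ and $\max_T|f(T)|\to0$ a.s.\ along $\eps_j=j^{-1/d}$. We have $\|\partial_\eps f_\eps\|_1\le C\eps^{1-d/2}$ and $\eps_j-\eps_{j+1}\le\eps_j^{d+1}$, so both limits hold as $\eps\to0$ through all real values. By Lindeberg's theorem, a.s.\ the conditional law of $(h_\eps,\varphi)$ has the required limit for all $\varphi$ in a countable dense set. By Rellich's theorem it remains to show, for $d/2-2<s<d/2$ and $\chi\in C_0^\infty$, that $\E[\|\chi h_\eps\|^2_{H^{-s}}\mid\F]$ is a.s.\ bounded as $\eps\to0$.

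The kernel of $(1-\Delta)^{-s}$ is positive and at most $C|x-y|^{2s-d}$. Let $n\asymp1/\eps$ be a power of two such that all cells meeting the support of $\chi$ are indexed by points of $B_n$. For each dyadic $r\le2n$, choose $O((n/r)^d)$ cubes of side $4r$ such that any two points of $B_n$ within distance $r$ lie in a common cube. Then
\begin{align*}
\E[\|\chi h_\eps\|^2_{H^{-s}}\mid\F]&\le Cn^{-4-2s}\sum_{x,y\in B_n}(1+|x-y|)^{2s-d}\one_{x\lr y}\le CZ_n,\\
Z_n&:=n^{-4-2s}\sum_rr^{2s-d}\sum_{\square}V(\one_\square).
\end{align*}
For a cube of side $4r$, Lemmas \ref{lem:cum} and \ref{lem:tree} give $\E V(\one_\square)\le Cr^{d+4}$ and $\Var V(\one_\square)\le Cr^{d+12}$. With $a=2s+4-d>0$, it follows that
\[
\E Z_n\le C\sum_r(r/n)^a\le C,\qquad\|Z_n-\E Z_n\|_{L^2}\le C\sum_r(r/n)^ar^{-(d-4)/2}\le Cn^{-c}.
\]
The last bound is summable over powers of two, so $\sup_nZ_n<\infty$ a.s.
\end{proof}

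\subsection{Rate of convergence}

\begin{lemma}\label{lem:lower}
If $\varphi\ne0$, then $\Var V\ge c\delta^2$ for small $\eps$.
\end{lemma}

\begin{proof}
We show that a single branch can raise the conditional mean of $V$ by $\delta^2$. Let $u=Gf$ and $\bar u(x)=\eps^{d/2}(1+\eps|x|)^{2-d}$. Since $2(d-2)>d$, the bound $G(x,y)\le C(1+|x-y|)^{2-d}$ gives
\[
G|f|\le C\bar u,\qquad G\bar u\le C\delta,\qquad G(\bar u^2)\le C\delta\bar u.
\]
Condition on $\gamma=\gamma_x$, and let $e_\gamma(w)$ be the probability that $S^w[1,\infty)$ avoids $\gamma$. Walks visit $\gamma$ finitely often, so the last exit decomposition shows that the tree $T_x$ of $x$ satisfies
\[
Y:=\E[f(T_x)\mid\gamma]=\sum_{w\in\gamma}u(w)e_\gamma(w).
\]
Run Wilson's algorithm with walks $S^y,S^z$, once with $\gamma$ present and once without. Compare the event $\{y\lr z,\ y\not\lr x\}$ in the first run with $\{y\lr z\}$ in the second. They can differ only if the two walks meet and one of them hits $\gamma$. A walk from $y$ visits both $w$ and $w'$ with probability at most $(G(y,w)+G(y,w'))G(w,w')$. Summing against $|f(y)f(z)|$, the total difference is at most $C\sum_{w\in\gamma}(\bar u\,G\bar u+G(\bar u^2))(w)$. With Jensen's inequality for $f(T_x)^2$, this gives
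\begin{equation}\label{eq:gain}
\E[V\mid\gamma]\ge v_\eps+Y^2-C\delta\sum_{w\in\gamma}\bar u(w).
\end{equation}

The function $\eps^{-d/2}u(\lfloor\cdot/\eps\rfloor)$ converges locally uniformly to a positive multiple of $|\cdot|^{2-d}*\varphi\not\equiv0$. After changing the sign of $\varphi$ if necessary, there is a ball $U$ of radius comparable to $1/\eps$ on which $u\ge c\eps^{d/2}$. Let $U'$ be the concentric ball of half the radius. Take $x\in U'$ and $\gamma=\LE(S[0,\infty))$, where $S$ is a two-sided walk with $S_0=x$. Put
\[
\zeta_t=\one\{S(-\infty,t]\cap S[t+1,\infty)=\emptyset\}\,e_{S(\Z)}(S_t).
\]
This sequence is stationary and ergodic, with mean at least the constant $q_0>0$ of Section \ref{sec:exact}. The points $S_t$ with $t\ge0$ and $\zeta_t>0$ are distinct, lie on $\gamma$, and satisfy $e_\gamma(S_t)\ge\zeta_t$.

Fix a large $K$ and let $m=\lceil K\eps^{-2}\rceil$. By Donsker's theorem and Markov's inequality, with probability at least $c_K>0$ we have $S[0,m]\subset U$ and $\sum_{t\ge m}\bar u(S_t)\le C\delta$. By the ergodic theorem, $\sum_{0\le t<m}\zeta_t\ge q_0m/2$ with probability tending to $1$. When all of these hold,
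\[
Y\ge(cK-C)\delta,\qquad\sum_{w\in\gamma}\bar u(w)\le(2K+C)\delta,
\]
with $c,C$ independent of $K$. So for $K$ large, \eqref{eq:gain} shows that $I_x=\one\{\E[V\mid\gamma_x]\ge v_\eps+\delta^2\}$ has mean bounded below, uniformly in $x\in U'$ and small $\eps$.

Let $Z$ be the average of $I_x$ over $U'$. Then $\Cov(V,Z)\ge c\delta^2$. By Lemma \ref{lem:cum}, $|\Cov(I_x,I_y)|\le CG_2(x,y)$, so $\Var Z\le C\delta^2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $\mathcal D$ be the supremum in the statement and let $W=\sum_T|f(T)|^3$. The Berry--Esseen theorem, applied given $\F$, yields $\mathcal D\le C(W+|V-v_\eps|)$ when $V\ge v_\eps/2$. The same bound is trivial otherwise. So \eqref{eq:mom} gives $\E\mathcal D\le C\delta$.

For the lower bound write $\E e^{it\sigma_T}=e^{-t^2/2}+r(t)$. Then $|r(t)|\le C|t|^3$, and $\operatorname{Re}r(t)=o(|t|^3)$ as $t\to0$. Telescoping the product over trees twice gives
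\[
\E[e^{itX(f)}\mid\F]=e^{-Vt^2/2}+\sum_Tr(tf(T))\,e^{-(V-f(T)^2)t^2/2}+O(t^6W^2).
\]
Integrate the real part against the standard Gaussian density. Since $\E W\le C\delta$ and $\max_T|f(T)|\to0$, we obtain
\[
\E[e^{-X(f)^2/2}\mid\F]=(1+V)^{-1/2}+o(\delta)\quad\text{in probability}.
\]
The left side is within $2\mathcal D$ of $(1+v_\eps)^{-1/2}$. By Lemma \ref{lem:lower}, \eqref{eq:mom} and the Paley--Zygmund inequality, $|V-v_\eps|\ge c\delta$ with probability bounded below. Hence $\E\mathcal D\ge c'\delta$.
\end{proof}

\section{Four dimensions}\label{sec:four}

We now consider simple random walk on $\Z^4$. We use the standard estimates for Green functions, harmonic measure and gradients of harmonic functions in \cite[Chapters 4 and 6]{LL}, and the following three results.
\begin{enumerate}[(A)]
\item \cite[Corollary 1.4]{ASS} The capacity of the range satisfies $\E\cp(S[0,m])\le Cm/\log m$.
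\item \cite[Section 1.1]{HuS} The tree rooted at $0$ in $\F_{\Z^4\setminus\{0\}}$ reaches distance $r$ with probability at most $r^{-2}(\log r)^{1+o(1)}$.
\item \cite[Theorem 1.3]{LSW} Let $U=B_{e^k}$, and stop the walks $S^0,S^w$ on leaving $U$. As $k\to\infty$, uniformly for $1/k\le e^{-k}|w|\le1-1/k$,
\[
k\,\P(S^0\cap\LE(S^w)\ne\emptyset)=\frac{\pi^2}{24}\sum_zG_U(0,z)G_U(z,w)+o(1).
\]
\end{enumerate}
The two walks in (C) have the same exit point with probability $O(e^{-3k})$. So (C) also holds for the probability $p_U(0,w)$ that $0\lr w$ in $\F_U$.

Cover the visits of a walk to $B_r$ by time intervals of length $r^2$, each starting at the first visit not yet covered. Their number has a geometric tail. So (A) and Lemma \ref{lem:khas} give
\begin{equation}\label{eq:cap}
\sup_x\E\cp(S^x\cap B_r)^k\le C_k(r^2/\log r)^k.
\end{equation}
Let $R\ge2r$, $z\in B_r$ and $A\subset B_R\setminus B_{2r}$. The last exit decomposition in dyadic annuli gives
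\begin{equation}\label{eq:hit}
\P(S^z\cap A\ne\emptyset)\le C\sum_{j\ge1:\,2^jr\le2R}(2^jr)^{-2}\cp(A\cap B_{2^jr}).
\end{equation}
After averaging over $z\in B_r$, this holds for every $A\subset B_R$. Thus, for $D\subset B_R$,
\begin{equation}\label{eq:beta}
\beta(f)\le C\frac{\log(R/r)}{\log r}\qquad\text{if }|f|\le Cr^{-4}\one_{B_r}.
\end{equation}

\subsection{Correlation with boundary values}

Let $D$ be finite, and fix a value in $[-1,1]$ for each oriented edge leaving $D$. In this subsection $\sigma(x)$ is the value of the last edge of $\gamma_x$ in $\F_D$. All error terms are uniform in $D$ and in the boundary values.

\begin{lemma}\label{lem:local}
Let $n,K\to\infty$, $\log(R/n)=o(\log n)$ and $B_{K^5n}\subset D\subset B_R$. Let $u$ be supported in $B_n$, with $|u|\le Cn^{-2}$ and $|Lu|\le Cn^{-4}$. Uniformly in such $u$ and in $x\in B_n$,
\[
\log n\,\Cov(\sigma(x),X(Lu))=\frac{\pi^2}{24}\Var(\sigma(0))\,Gu(x)+o(1).
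\]
\end{lemma}

\begin{proof}
We may assume $K\le(\log n)^{1/10}$. Put $r_i=K^in$ and $D_0=x+B_{e^k}$, where $k=\lceil\log(2r_4)\rceil$. Let $S,S'$ be independent walks from $x,w$, and let $b,b'$ be the values of the edges by which they first leave $D$. For $U\in\{D,D_0\}$, let $\gamma^U$ be the loop erasure of $S$ before it leaves $U$. Let $A_U(w)$ be the event that $w\in\gamma^U$ and that $S'$ avoids $\gamma^U$ from time $1$ until it leaves $U$.

By Wilson's algorithm,
\[
\Cov(\sigma(x),\sigma(w))=\E[b(b-b');\ S'\text{ hits }\gamma^D\text{ before leaving }D].
\]
Applying $L$ in $w$ and summing by parts gives
\begin{equation}\label{eq:parts}
\Cov(\sigma(x),X(Lu))=\sum_wu(w)\,\E[b(b-b');A_D(w)].
\end{equation}

We first replace $A_D$ by $A_{D_0}$. Let $\mathcal E$ be the event that $S$ and $S'$ meet in $B_R\setminus B_{r_2}$, or that one of them returns to $B_{r_{i-1}}$ after leaving $B_{r_i}$ for some $i\in\{3,4\}$. Suppose $\mathcal E$ fails, and consider the loop erasure of $S$ when it first leaves $B_{r_4}$. Its initial segment, up to its last point in $B_{r_2}$, lies in $B_{r_3}$ and is never erased. Hence $\gamma^D\cap B_{r_2}=\gamma^{D_0}\cap B_{r_2}$, and $\one_{A_D(w)}=\one_{A_{D_0}(w)}$.

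For $\Lambda\subset B_n$, the probabilities of leaving $B_{r_1}$ from $w$ without returning to $\Lambda$, summed over $w\in\Lambda$, are at most $2\cp(\Lambda)$. Take $\Lambda=\gamma^U\cap B_n$, and apply the strong Markov property when $S'$ leaves $B_{r_1}$. This gives
\[
\sum_{w\in B_n}\P(A_U(w)\cap\mathcal E\mid S)\le2\cp(S\cap B_n)\,\Xi,\qquad\Xi=\max_{z\in\partial B_{r_1}}\P(\mathcal E\mid S,\ S'_0=z).
\]
By \eqref{eq:cap} and \eqref{eq:hit}, $\E\Xi\le CK^{-2}+C\log(R/n)/\log n\to0$. Since $\Xi\le1$, Cauchy--Schwarz and \eqref{eq:cap} show that the expectation of the left side is $o(n^2/\log n)$. So we may replace $A_D$ by $A_{D_0}$ in \eqref{eq:parts} at a cost $o(1/\log n)$. The same bound without $\mathcal E$ gives $\sum_w|u(w)|\P(A_{D_0}(w))\le C/\log n$.

The functions $z\mapsto\E\sigma(z)$ and $z\mapsto\E\sigma(z)^2$ are bounded and harmonic in $B_{r_5}$. Given both walks up to their exits from $D_0$, the mean of $b(b-b')$ is therefore $\Var\sigma(0)+O(1/K)$. So up to $o(1/\log n)$, \eqref{eq:parts} equals $\Var\sigma(0)$ times
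\[
\sum_wu(w)\P(A_{D_0}(w))=\sum_yLu(y)\,p_{D_0}(x,y).
\]
The points $y$ with $|y-x|<e^k/k$ have total $|Lu|$-mass $O((\log n)^{-2})$ and are negligible. By (C), the last sum is $\frac{\pi^2}{24k}G_{D_0}u(x)+o(1/k)$. Finally $k\sim\log n$ and $G_{D_0}u(x)=Gu(x)+O(K^{-8})$.
\end{proof}

From now on test functions are supported in the ball of radius $1/2$. This can be arranged by multiplying $n$ by a constant and rescaling the test functions, since $h$ is scale invariant.

\begin{lemma}\label{lem:scales}
Let $t=\log(R/n)\to\infty$ with $t=o(\log n)$. Let $R'=Re^{-\sqrt t}$ and $B_{R'}\subset D\subset B_R$. If $\int\varphi=0$ and $\int\rho=1$, then
\begin{align*}
\log n\,\Var X(\varphi_{1/n})&=c_4\Var(\sigma(0))\Var(h,\varphi)+o(1),\\
\log n\,\Var X(\rho_{1/n})&=\tfrac t3\Var(\sigma(0))+o(t).
\end{align*}
\end{lemma}

\begin{proof}
Let $f$ be $\rho_{1/n}$ or $\varphi_{1/n}$, and let $u=Gf$. Then $|\nabla^iu(w)|\le C(n+|w|)^{-2-i}$ for $i=0,1$. For $\varphi$ there is an additional factor $n/(n+|w|)$.

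Take a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on the ball of radius $1/2$ and supported in the open unit ball. Put $\chi_j=\chi(\cdot/(2^jn))$ and $\chi_{-1}=0$, and choose $J$ with $r:=2^Jn\asymp Re^{-2\sqrt t}$. With $u_j=(\chi_j-\chi_{j-1})u$,
\[
f=\sum_{j=0}^JLu_j+\tilde f,\qquad\tilde f=L((1-\chi_J)u).
\]
By the discrete product rule, $u_j$ satisfies the hypotheses of Lemma \ref{lem:local} at scale $2^jn$, with $K^5=R'/r$, and $|\tilde f|\le Cr^{-4}\one_{B_{2r}}$. For $\varphi$, the same holds for $2^ju_j$ and $2^J\tilde f$.

Apply Lemma \ref{lem:local} to each $u_j$, apply Lemma \ref{lem:cum} and \eqref{eq:beta} to $\tilde f$, and sum against $f(x)$. We get
\[
\log n\,\Var X(f)=\frac{\pi^2}{24}\Var(\sigma(0))\sum_w\chi_J(w)u(w)^2+\text{error}.
\]
For $\rho$ the error is $o(J)+O(\sqrt t)=o(t)$. The sum is asymptotic to $8t/\pi^2$, because $G(0,w)\sim2/(\pi^2|w|^2)$. For $\varphi$ the error is $o(1)+O(2^{-J}\sqrt t)=o(1)$. The sum tends to $64\Var(h,\varphi)$ by \eqref{eq:U}, whose proof for $d=2\alpha=4$ does not use \eqref{eq:bubble}.
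\end{proof}

\subsection{Passing between scales}

We return to the model on $B_N$, for now with $|\sigma_T|\le1$ and with any mean and variance. Each component has exactly one edge leaving $B_N$, so we may generate the spins as i.i.d.\ values on all edges leaving $B_N$. For $R\le N$, let $\cG_R$ be generated by these values and by the branches of the vertices of $B_N\setminus B_R$. These $\sigma$-fields increase as $R$ decreases.

Let $D_R\subset B_R$ be the set of vertices on none of these branches. By Wilson's algorithm, given $\cG_R$ the field on $D_R$ has the form studied above, with the revealed spins as boundary values. Let $\nu_R$ be the conditional law of $\sigma(0)$, and let $m_R,v_R$ be its mean and variance.

\begin{lemma}\label{lem:step}
Let $\ell=\log n$, $R\le N$ and $t=\log(R/n)\to\infty$. Suppose $t\le2\ell^{1/5}$, and either $R=N$ or $t\ge\ell^{1/10}$. Let $f$ be $\rho_{1/n}$ or $\varphi_{1/n}$. Then, uniformly in $N$:
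\begin{enumerate}[(a)]
\item $\E[X(f)\mid\cG_R]=m_R\sum_xf(x)+O(\ell^{-10})$ in $L^4$;
\item $|\kappa_k(X(f)\mid\cG_R)|\le C_k(t/\ell)^{k-1}$ for $k\ge2$;
\item the formulas of Lemma \ref{lem:scales} hold in $L^1$ for the conditional variances given $\cG_R$.
\end{enumerate}
Also $m_N\to\E\sigma_T$ in $L^2$.
\end{lemma}

\begin{proof}
Part (b) follows from Lemmas \ref{lem:cum} and \ref{lem:tree} and \eqref{eq:beta}. If $R=N$, part (c) is Lemma \ref{lem:scales}. For $x\in B_{N/2}$, the variable $\E[\sigma(x)\mid\cG_N]$ is an average of i.i.d.\ variables with weights $O(N^{-3})$. This gives (a) for $R=N$, and the last claim.

Now let $t\ge\ell^{1/10}$ and $w\in B_{R'}$. If $w\notin D_R$, some branch reaches $w$ from distance at least $R/2$. By Lemma \ref{lem:resample}, this has probability at most $G(0,0)$ times the probability that the tree of $w$ in $\F_{B_N\setminus\{w\}}$ reaches that distance. Wired spanning tree measures increase stochastically with the domain \cite[Section 5]{BLPS}, so (B) gives $\P(w\notin D_R)\le CR^{-2}\log^2R$.

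Replace $D_R$ by $D_R\cup B_{R'}$, keeping the revealed spins outside this set as boundary values. In Wilson's algorithm, the spins at two given points change only if one of their two walks hits $B_{R'}\setminus D_R$. For a walk from $x$ this has probability at most
\[
\sum_{w\in B_{R'}}G(x,w)\,\P(w\notin D_R)\le Ce^{-2\sqrt t}\log^2R,
\]
which decays faster than any power of $\ell$. In the enlarged domain Lemma \ref{lem:scales} applies, and gives (c). The mean spin in that domain is harmonic in $B_{R'}$, so it varies by $O(n/R')$ over $B_n$. As all variables are bounded, (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
First suppose the spins are bounded. By scaling we may take $|\sigma_T|\le1$, with $\Sigma=\Var\sigma_T$ when $\lambda=1$. Define $R_0=n$ and
\[
\log R_{j+1}=\ell_j+\ell_j^{1/5},\qquad\ell_j=\log R_j,\qquad s_j=\tfrac13\log(\ell_{j+1}/\ell_j)\sim\tfrac13\ell_j^{-4/5}.
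\]
Let $J$ be the last index with $R_J\le N$, and put $R=\min(R_1,N)$. We claim that
\begin{equation}\label{eq:claim}
(m_R,v_R)\to(M,\Sigma)\quad\text{in law}.
\end{equation}

Fix a bounded function $g$. Let $n_j=R_j\exp(-\ell_j^{1/10})$, and let $Z_j$ be $X(\rho_{1/n_j})$ computed with the spins $g(\sigma_T)$. Lemma \ref{lem:step}(a),(b) at radius $R_j$ gives, for $j\le J$,
\begin{equation}\label{eq:close}
\E(Z_j-\nu_{R_j}(g))^2\le C\ell_j^{-9/10}=o(s_j).
\end{equation}
For $j<J$, the increment $\Delta_j=\nu_{R_j}(g)-\nu_{R_{j+1}}(g)$ has mean zero given $\cG_{R_{j+1}}$. Lemma \ref{lem:step}(c) at radius $R_{j+1}$ and \eqref{eq:close} give
\[
\E[\Delta_j^2\mid\cG_{R_{j+1}}]=s_j\big(\nu_{R_{j+1}}(g^2)-\nu_{R_{j+1}}(g)^2\big)+o(s_j)\quad\text{in }L^1.
\]
Parts (a) and (b) and Jensen's inequality give
\[
\|\Delta_j\|_{L^4}\le\big\|Z_j-\E[Z_j\mid\cG_{R_{j+1}}]\big\|_{L^4}+O(\ell_j^{-10})\le C\sqrt{s_j}.
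\]
These estimates are uniform in $j$ as $n\to\infty$.

Now fix bounded $g_1,\dots,g_k$. For a partition $\mathcal P$ of $[k]$ let
\[
a_j(\mathcal P)=\E\prod_{I\in\mathcal P}\nu_{R_j}\Big(\prod_{i\in I}g_i\Big).
\]
Expand the product in the increments, and polarize the formula for their variance. Terms with three or more increments are $O(s_j^{3/2})$, so
\begin{equation}\label{eq:euler}
a_j(\mathcal P)=a_{j+1}(\mathcal P)+s_j\sum_{\mathcal P'}\big(a_{j+1}(\mathcal P')-a_{j+1}(\mathcal P)\big)+o(s_j),
\end{equation}
where $\mathcal P'$ runs over the partitions obtained by merging two blocks of $\mathcal P$. This is an Euler scheme for the backward equation of Kingman's coalescent on $[k]$. For the initial condition, \eqref{eq:close} and Lemma \ref{lem:step} at radius $N$, applied to $Z_J$, show that $\nu_{R_J}(g)\to\E g(\sigma_T)$ in $L^2$.

If $J\ge1$, the total time $\sum_{1\le j<J}s_j$ tends to $\frac13\log\lambda$. So for $\lambda<\infty$,
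\[
\E\prod_{i=1}^k\nu_R(g_i)\to\E\prod_{I\in\mathcal K}\E\Big[\prod_{i\in I}g_i(\sigma_T)\Big],
\]
where $\mathcal K$ is the coalescent on $[k]$ at time $\frac13\log\lambda$. This also holds when $J=0$, since then $R=N$ and $\lambda=1$. For $\lambda>1$, the paintbox representation identifies the limit with the corresponding moment of the random measure $\sum_i\xi_i\delta_{\sigma_i}$. Taking each $g_i(x)$ to be $x$ or $x^2$ proves \eqref{eq:claim} for $\lambda<\infty$. If $\lambda=\infty$, then \eqref{eq:euler} gives $\E v_{R_j}=(1-s_j)\E v_{R_{j+1}}+o(s_j)$. Hence $\E(\sigma(0)-m_R)^2=\E v_R\to0$, and \eqref{eq:claim} holds again.

Apply Lemma \ref{lem:step} to $n$ and $R$. It gives $X(\rho_{1/n})-m_R\to0$ in $L^2$. Given $\cG_R$, the variable $\sqrt\ell\,X(\varphi_{1/n})$ has mean $o(1)$ in $L^2$ and variance $c_4v_R\Var(h,\varphi)+o(1)$ in $L^1$. Its conditional cumulant of order $k\ge3$ is
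\[
O\big(\ell^{k/2-4(k-1)/5}\big)=o(1).
\]
By the method of moments, its conditional characteristic function at $\theta$ differs from $\exp(-\frac12\theta^2c_4v_R\Var(h,\varphi))$ by $o(1)$ in probability. With \eqref{eq:claim}, this proves the theorem for bounded spins.

The same estimates show that $\ell\,\E X(\varphi_{1/n})^2$ is bounded for $\pm1$ spins. For centred spins of variance $\eta^2$ it is therefore $O(\eta^2)$, and so is $\E X(\rho_{1/n})^2$. Write a general spin as a bounded centred variable plus a centred remainder of variance $\eta^2$. Removing the remainder changes the pair in the theorem, and also the pair $(M,\sqrt\Sigma)$, by $O(\eta)$ in $L^2$. Let $\eta\to0$.
\end{proof}

\section{Further questions}\label{sec:further}

\begin{enumerate}
\item Theorem \ref{thm:main}(iii) also bounds the distance to the Gaussian after averaging over the forest. What is the exact order of this averaged distance for symmetric spins?
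\item What is the scaling limit when the spins are attracted to a stable law of index less than two?
\item Does Theorem \ref{thm:four} hold, with the same time $\frac13\log\lambda$, on every transitive graph of quartic volume growth?
\end{enumerate}

\end{document}
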